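\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,euscript,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\mZ}{\underline{\Z}}
\newcommand{\mR}{\underline{R}}
\newcommand{\mk}{\underline{k}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tens}{\otimes}
\newcommand{\dtens}{\otimes^{\mathbb{L}}}
\newcommand{\iso}{\cong}
\newcommand{\he}{\simeq}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
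\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{The algebraic $K$-theory of constant Mackey rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the algebraic $K$-theory of the constant Mackey ring $\mR$ over a cyclic group in terms of the $K$-theory of ordinary rings. This gives all $K$-groups of all finite Tambara fields for cyclic groups, including the $p$-primary parts left open by \cite{CW} and \cite{Wi2}. The work takes place in the derived category, where we trade the free modules for short complexes with few maps between them. The same method handles dihedral $2$-groups and blocks with cyclic defect groups. Over large finite fields it decides, for every finite group, whether the $K$-groups contain $p$-torsion.
\end{abstract}

\maketitle

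\tableofcontents

\section{Introduction}

Let $G$ be a finite group, let $R$ be a commutative ring, and write $\mR_G$ for the constant Mackey ring with value $R$. Bredon homology with coefficients in $R$ takes its values in $\mR_G$-modules, and the finitely-generated projective $\mR_G$-modules are the summands of permutation modules. This paper is about their algebraic $K$-theory $K(\mR_G)$. When $k$ is a finite field, $\mk_G$ is the simplest example of a finite field in the world of Tambara functors, and one would like an analog of Quillen's calculation \cite{Q}. The difficult case is when the characteristic $p$ divides $|G|$. Chan and Wisdom \cite{CW} settled the case $G=C_2$, $k=\F_2$, by a method that does not carry over to odd primes. For $G=C_{p^a}$, Wisdom \cite{Wi2} proved that the higher $K$-groups are torsion and determined them after inverting $p$. As far as we know there has been no complete calculation at $p$, even for $C_3$ and $\F_3$.

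Our approach resembles that of Dugger and Hazel \cite{DH2}, who study a different problem, the $RO(C_n)$-graded cohomology of a point. They regard it as a question about explicit complexes of free $\mZ$-modules. Divisibility among the orbit sizes makes most of a large complex cancel, leaving a short linear one, and maps between short complexes can be worked out by hand. They do this for spheres. We look instead for short complexes that generate the whole derived category, and for which the cancellation is so thorough that maps only go in one direction. $K$-theory cannot see such maps, and so it splits.

The outcome is a complete answer for cyclic groups, for dihedral $2$-groups, and (over large finite fields) for groups with cyclic Sylow $p$-subgroups. For an arbitrary group we do not get all of the $K$-groups, but we do get a splitting and a sharp criterion for the presence of $p$-torsion.\medskip

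Here are the details. Let $C_n$ have generator $t$, and for $d|n$ let $F_d$ be the free $\mZ$-module on the orbit with $d$ elements. For a prime power $\ell^j>1$ dividing $n$ there is a transfer map $F_{\ell^{j-1}}\ra F_{\ell^j}$, which we regard as a two-term complex $X_{\ell^j}$. (For $j=1$ this is, up to a shift, the first two terms of the model for $S^{-\lambda_\ell}$ in \cite{DH2}.) For general $d$, let $X_d$ be the box product of the complexes attached to the prime-power parts of $d$. It turns out that there are no maps from $X_c$ to any shift of $X_d$ unless $d|c$, and that the endomorphism ring of $X_d$ is $\Z[\zeta_d]$. This leads to our first result.

\begin{prop}
\label{pr:cyclic}
For every $n\geq 1$ and every commutative ring $R$,
\[ K(\mR_{C_n})\he \prod_{d|n} K\bigl(R[t]/\Phi_d(t)\bigr). \]
In particular, $K_*(\mZ_{C_n})\iso \bigoplus_{d|n}K_*(\Z[\zeta_d])$.
\end{prop}

To turn this into a list of groups, let $k$ be a field with $q$ elements and characteristic $p$. Write $\W_i(k)$ for the big Witt vectors of length $i$, and set
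\[ U_i(m)=\W_{mi}(k)/V_m\W_i(k), \]
a $p$-group of order $q^{i(m-1)}$. Three kinds of rings will serve as building blocks. The last of them is the dg ring $k[\eps]$, with $\eps$ in degree $1$, $\eps^2=0$, and zero differential. Each has $K_0=\Z$, and for $i\geq 1$ the higher groups are as follows (see Section~\ref{se:blocks}):

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
ring & $K_{2i-1}$ & $K_{2i}$\\
\hline
$k$ & $\Z/(q^i-1)$ & $0$\\
$k[x]/x^m$ & $\Z/(q^i-1)\oplus U_i(m)$ & $0$\\
$k[\eps]$ & $\Z/(q^i-1)$ & $\W_i(k)$\\
\hline
\end{tabular}
\end{center}
\medskip

Since $\Phi_{p^j}(t)=(t-1)^{\varphi(p^j)}$ in characteristic $p$, Proposition~\ref{pr:cyclic} gives at once:

\begin{cor}
\label{co:cyclic}
Let $G=C_{p^a}$. For $i\geq 1$ one has $K_{2i}(\mk_G)=0$ and
\[ K_{2i-1}(\mk_G)\iso \bigl(\Z/(q^i-1)\bigr)^{a+1}\oplus \bigoplus_{j=1}^a U_i(p^j-p^{j-1}). \]
The $p$-primary part of this group has order $q^{i(p^a-a-1)}$.
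\end{cor}

\begin{example}
For $G=C_3$ and $k=\F_3$ the first three odd groups are
\[ K_1\iso(\Z/2)^2\oplus \Z/3,\quad K_3\iso(\Z/8)^2\oplus \Z/9,\quad K_5\iso(\Z/26)^2\oplus \Z/9\oplus \Z/3. \]
\end{example}

The constant case is enough to deal with every finite Tambara field for a cyclic group; see Proposition~\ref{pr:tambara} for the statement.\medskip

Next we leave the cyclic groups behind. In Section~\ref{se:change} we attach to each finite group $G$ an explicit complex $X_G$, whose endomorphism dg ring we call $\Lambda_G$.

\begin{prop}
\label{pr:general}
For every finite group $G$ and every commutative ring $R$,
\[ K(\mR_G)\he \prod_{N\trianglelefteq G} K(\Lambda_{G/N}\tens R). \]
\end{prop}

Something new happens as soon as $G$ is not cyclic: the homology of $\Lambda_G$ can be torsion. For instance, Proposition~\ref{pr:rank2} identifies $\Lambda_{C_p\times C_p}$ and shows that
\[ K(\mZ_{C_p\times C_p})\he K(\Z)\times K(\Z[\zeta_p])^{p+1}\times K\bigl(\F_p[x,y]/(x,y)^{p-1}\bigr). \]
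On passing from $\Z$ to $k$ a torsion ring acquires a class in degree one, since $\F_p\dtens k\he k[\eps]$. This is where $k[\eps]$ comes from, and with it the nonzero even $K$-groups. The next two results show the phenomenon in explicit form.

\begin{prop}
\label{pr:dihedral}
Let $G$ be dihedral of order $2^{m+1}$, where $m\geq 1$. Then
\[ K(\mR_G)\he K(R)^4\times K(\F_2\dtens R)^{2m-1}\times \prod_{j=2}^m K\bigl(\Z[\zeta_{2^j}+\zeta_{2^j}^{-1}]\tens R\bigr). \]
When $R=k$ has characteristic $2$, this is $K(k)^4\times K(k[\eps])^{2m-1}\times\prod_{j=2}^m K(k[x]/x^{2^{j-2}})$.
\end{prop}

\begin{prop}
\label{pr:sylow}
Suppose that $G$ has cyclic Sylow $p$-subgroups, and that $k$ is a finite field of characteristic $p$ which is large for $G$ (see Section~\ref{se:sylow}). Then $K(\mk_G)$ is a product with one factor for each block of $k[G]$. A block with defect group of order $p^a$ and inertial index $e$ contributes
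\[ K(k)^e\times K(k[\eps])^{a(e-1)}\times \prod_{j=1}^a K\bigl(k[y]/y^{\varphi(p^j)/e}\bigr). \]
\end{prop}

Finally, we prove in Proposition~\ref{pr:retract} that $K(k[\eps])$ is a retract of $K(\mk_G)$ whenever the Sylow $p$-subgroups are not cyclic. Combining the two cases gives a statement about all finite groups.

\begin{cor}
\label{co:criterion}
Let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $k$ be a finite field of characteristic $p$. If $P$ is cyclic, assume that $k$ is large for $G$.
\begin{enumerate}[(a)]
\item For each $i\geq 1$, the group $K_{2i}(\mk_G)$ vanishes if and only if $P$ is cyclic and $G$ is $p$-nilpotent.
\item The groups $K_*(\mk_G)$ have no $p$-torsion if and only if $|P|\leq 2$.
\end{enumerate}
\end{cor}

\begin{remark}
Several of the ingredients have antecedents. Proposition~\ref{pr:cyclic} resembles the formulas of Lenstra \cite{Le} and Webb \cite{Web} for the $G$-theory of abelian group rings, in which $d$ has to be inverted in the $d$th factor. The splitting in Proposition~\ref{pr:general} is a categorical form of Bouc's decomposition of a biset functor into faithful parts \cite{Bo1}. Splitting $K$-theory by means of triangular structures is standard, and the prime-power case of Proposition~\ref{pr:cyclic} is close to the general results on endomorphism rings of Chen and Xi \cite{CX}. The link between $k[\eps]$ and a nodal curve is taken from Kuznetsov and Shinder \cite{KS}. The conditions in Corollary~\ref{co:criterion} have also been seen before: (a) is Bouc's condition for the Cartan matrix of $\mk_G$ to be nonsingular \cite{Bo2}, and (b) is Tambara's condition for $\mk_G$ to have finite global dimension \cite{Tam}.
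\end{remark}

Plenty remains to be done. We have not computed the $K$-groups of $\underline{\F}_p$ for $C_p\times C_p$ when $p$ is odd, and we have not identified $\Lambda_G$ for abelian groups of rank three or more.

\subsection{Notation and terminology}
The letters $p$ and $\ell$ denote primes, and $d(\ell)$ is the $\ell$-primary part of $d$. We write $\varphi$ for Euler's function, $\Phi_d$ for the $d$th cyclotomic polynomial, and $\zeta_d$ for a primitive $d$th root of unity. Complexes are graded homologically, and $[A\ra B]$ has $A$ in degree $1$ and $B$ in degree $0$. For complexes $X$ and $Y$, the symbols $\Hom(X,Y)$ and $\End(X)$ mean the full mapping complexes. Unadorned tensor products are over $\Z$.

\section{\texorpdfstring{$\mR$-modules and their $K$-theory}{R-modules and their K-theory}}

This section recalls how to think about projective $\mR$-modules, sets up the one formal tool that we use, and justifies the table from the introduction.

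\subsection{Review of \texorpdfstring{$\mR$}{R}-modules}
By Yoshida's theorem \cite{Y}, the category of finitely-generated free $\mR_G$-modules is equivalent to the category of permutation modules $R[S]$, for $S$ a finite $G$-set. The box product corresponds to the tensor product. (See \cite{DH1} for a detailed treatment of the cyclic case.) We will use the two languages interchangeably. Write $\cP(G;R)$ for the category of summands of permutation modules, so that $K(\mR_G)$ is the $K$-theory of this additive category. Equivalently, it is the $K$-theory of the ring $B_G\tens R$, where
\[ B_G=\End_{\Z[G]}\Bigl(\bigoplus_{H\leq G}\Z[G/H]\Bigr). \]
Note that $B_G$ is a finitely-generated free abelian group.

Two facts will be used constantly. First, $\Hom(\Z[G/H],M)=M^H$. Second, if $M$ is a permutation module and $N$ is normal, then $M^N$ is a permutation module for $G/N$, with the $N$-orbit sums as a basis. We warn the reader that complexes of permutation modules are to be considered up to chain homotopy, so an exact complex need not be zero.

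\subsection{Triangular systems}
For a small dg category or dg ring we write $K$ for the nonconnective $K$-theory spectrum of its category $\Perf$ of perfect modules. For a ring this has Quillen's groups in non-negative degrees. We need two standard properties, for which see \cite{Ke} and \cite{Tab}:
\begin{enumerate}[(K1)]
\item $K$ takes Morita equivalences to equivalences. These include quasi-equivalences, and the inclusion of a full subcategory that generates under shifts, cones, and summands.
\item If a dg category has objects $X_1,\ldots,X_r$ and $\Hom(X_i,X_j)=0$ for $i<j$, then the inclusions of the $\End(X_i)$ identify its $K$-theory with $\prod_i K(\End(X_i))$.
\end{enumerate}
Homotopy $K$-theory $KH$ has the same two properties.

\begin{defn}
Let $\cC$ be the dg category of perfect complexes over a ring or a scheme. Objects $X_1,\ldots,X_r$ form a \dfn{triangular system} if they generate $\cC$ under shifts, cones, and summands, and if $\Hom(X_i,X_j)$ is acyclic whenever $i<j$.
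\end{defn}

\begin{lemma}
\label{le:triangular}
\mbox{}\par
\begin{enumerate}[(a)]
\item A triangular system gives $K(\cC)\he \prod_i K(\End(X_i))$, and compatibly for $KH$.
\item Let $Z$ be a commutative ring, and let $B$ be a $Z$-algebra that is finitely-generated and projective as a $Z$-module. Suppose that $X_1,\ldots,X_r$ is a triangular system of bounded complexes of finitely-generated projective $B$-modules. Then for every commutative $Z$-algebra $R$,
\[ K(B\tens_Z R)\he \prod_i K\bigl(\End(X_i)\tens_Z R\bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the full subcategory on the $X_i$ and replace $\Hom(X_i,X_j)$ by zero for all $i<j$. The result is a quasi-equivalent dg subcategory, so (K1) and (K2) apply.

For (b), the $X_i\tens_Z R$ generate because they build the free module of rank one. Their mapping complexes are $\Hom(X_i,X_j)\tens_Z R$. A bounded acyclic complex of projective $Z$-modules is contractible, so these are acyclic for $i<j$. Now use (a).
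\end{proof}

In part (b) the complex $\End(X_i)$ is flat over $Z$, so the tensor product is automatically the derived one. The endomorphism rings that we meet will usually be recognizable from their homology.

\begin{lemma}
\label{le:formal}
\mbox{}\par
\begin{enumerate}[(a)]
\item A dg ring $A$ with homology only in degree $0$ is quasi-isomorphic to $H_0(A)$.
\item Let $k$ be a field. A dg $k$-algebra $A$ whose homology is one-dimensional in degrees $0$ and $1$, and zero elsewhere, is quasi-isomorphic to $k[\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we can replace $A$ by its connective cover. For (a), use the map $A\ra H_0(A)$. For (b), divide out the dg ideal consisting of all elements of degree at least $2$ together with the boundaries in degree $1$. This does not change the homology. A cycle generating $H_1$ now squares to zero, so it defines a quasi-isomorphism from $k[\eps]$.
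\end{proof}

In particular, $\F_p\dtens k\he k[\eps]$ when $k$ has characteristic $p$.

\subsection{The building blocks}
\label{se:blocks}
Let $k$ be a finite field. The first row of our table is Quillen's theorem \cite{Q}. The second is the theorem of Hesselholt and Madsen \cite{HM} that the relative group $K_j(k[x]/x^m,(x))$ is $U_i(m)$ for $j=2i-1$ and is zero for $j$ even. We deduce the third from Hesselholt's theorem \cite{H} that $K_j(k[x,y]/(xy),(x,y))$ is $\W_i(k)$ for $j=2i>0$ and is zero otherwise. Closely related calculations can be found in \cite{BM}.

\begin{prop}
There is an equivalence $K(k[\eps])\he K(k[x,y]/(xy))$.
\end{prop}

\begin{proof}
Blow up $\mathbb{P}^1\times \Spec k[s]$ at a rational point with $s=0$. Let $E$ be the exceptional curve, and let $C$ be the fiber over $s=0$, which is a pair of lines meeting in a node. By the projective bundle and blow-up formulas \cite{O}, the pullbacks of $\cO(1)$ and $\cO$, followed by $\cO_E(-1)$, form a triangular system on the blow-up. The endomorphism rings are $k[s]$, $k[s]$, and $k$.

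Derived restriction to $C$ takes generators to generators, because $C$ is a closed subscheme, and it applies $(-)\dtens_{k[s]}k$ to mapping complexes. So we get a triangular system on $C$. By Lemma~\ref{le:formal} its endomorphism rings are $k$, $k$, and $k[\eps]$.

Let $\mathcal{N}$ be the fiber of $K\ra KH$. It vanishes on regular schemes and satisfies Zariski descent \cite{TT,Wei}. Lemma~\ref{le:triangular}(a) gives $\mathcal{N}(C)\he \mathcal{N}(k[\eps])$. Since $C$ is covered by its smooth locus and a copy of $\Spec k[x,y]/(xy)$, we also have $\mathcal{N}(C)\he\mathcal{N}(k[x,y]/(xy))$. Finally, both of our rings carry a non-negative weight grading with $k$ in weight zero. The usual homotopy $a\mapsto s^{\mathrm{wt}(a)}a$ shows that each has $KH\he K(k)$, and hence each has $K\he K(k)\times \mathcal{N}$.
\end{proof}

\section{Small complexes for cyclic groups}

We now prove Proposition~\ref{pr:cyclic}. Everything comes down to one calculation of chain maps, which can be done a prime at a time.\medskip

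Identify $F_d$ with the permutation module $\Z[t]/(t^d-1)$. The transfer map $F_{\ell^{j-1}}\ra F_{\ell^j}$ is multiplication by $\Phi_{\ell^j}(t)$. It identifies its domain with the elements of $F_{\ell^j}$ fixed by the subgroup of order $\ell$ in $C_{\ell^j}$. Set
\[ X_{\ell^j}=[F_{\ell^{j-1}}\ra F_{\ell^j}], \qquad X_d=\mathop{\Box}_{\ell|d}X_{d(\ell)}, \qquad X_1=F_1. \]
For coprime $b$ and $c$ we have $F_b\,\Box\, F_c\iso F_{bc}$. So $X_d$ has $F_d$ in degree $0$, and its other terms are sums of modules $F_e$ for proper divisors $e$ of $d$. For example, $X_{15}$ is
\[ 0\longrightarrow F_1\longrightarrow F_3\oplus F_5\longrightarrow F_{15}\longrightarrow 0. \]

\begin{lemma}
\label{le:cyclic}
Let $d$ and $e$ divide $n$. If $d\nmid e$ then $\Hom(F_e,X_d)$ is acyclic. If $d|e$ then its homology is $\Z[t]/\Phi_d(t)$, concentrated in degree $0$.
\end{lemma}

\begin{proof}
The complex in question consists of the fixed points of $t^e$ on $X_d$. The action on $X_d$ factors through $C_d=\prod_\ell C_{d(\ell)}$, and $X_d$ is an external tensor product for this decomposition. The subgroup of $C_d$ generated by $t^e$ is the product of its images $H_\ell\leq C_{d(\ell)}$. Therefore
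\[ \Hom(F_e,X_d)\iso \bigotimes_{\ell|d}\,(X_{d(\ell)})^{H_\ell}. \]
If $d\nmid e$ then some $H_\ell$ is nontrivial, and so contains the subgroup of order $\ell$. The differential in that factor is then an isomorphism. If $d|e$ then every $H_\ell$ is trivial. Each factor is a resolution of the free abelian group $\Z[\zeta_{d(\ell)}]$, and the tensor product of these rings is $\Z[\zeta_d]$, with $t$ acting as a primitive $d$th root of unity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cyclic}]
List the $X_d$ in increasing order of $d$. They generate, since $F_d$ is built from $X_d$ and the $F_e$ with $e<d$. If $c<d$ then the terms of $X_c$ are sums of modules $F_e$ with $d\nmid e$, so $\Hom(X_c,X_d)$ is acyclic by Lemma~\ref{le:cyclic}. We therefore have a triangular system.

For the same reason, restriction to the degree $0$ term is a quasi-isomorphism $\End(X_d)\ra \Hom(F_d,X_d)$. So $\End(X_d)$ has homology only in degree $0$, and the action of $t$ on $X_d$ induces a ring isomorphism $\Z[t]/\Phi_d(t)\ra H_0\End(X_d)$. This ring is flat over $\Z$. The result now follows from Lemmas~\ref{le:formal}(a) and \ref{le:triangular}(b).
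\end{proof}

\begin{remark}
Only (K1) and (K2) were used, so the same formula holds for any additive invariant of dg categories, such as $THH$ or $TC$. This also applies to Proposition~\ref{pr:general}.
\end{remark}

\section{Finite Tambara fields}

A Tambara field need not be constant, since the group can act nontrivially on its underlying ring. In this section we show that for finite fields and cyclic groups this makes no real difference.\medskip

By a theorem of Nakaoka \cite{N}, a nonzero Tambara functor $T$ is a field precisely when its restriction maps are injective and the ring $A=T(G/e)$ has no $G$-invariant ideals other than $0$ and $A$. Suppose that $A$ is finite. Its nilradical is invariant, so $A$ is a product of finite fields, and these are permuted transitively by $G$. Choose one factor $L$, of characteristic $p$. Let $G'$ be its stabilizer, let $N\leq G'$ be the subgroup acting trivially on $L$, and set $k=L^{G'}$.

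The following lemma is in the spirit of the classification in \cite{Wi1}. We include the short proof.

\begin{lemma}
\label{le:fixed}
Restriction identifies $T(G/H)$ with $A^H$, for every $H\leq G$.
\end{lemma}

\begin{proof}
Regard $T(G/H)$ as a subring of $A^H$, so that norms and transfers are given by the usual products and sums. Let $P$ be a Sylow $p$-subgroup of $H$. Let $L'$ be a field factor of $A$, with stabilizer $Q$ in $P$. The map $L'\ra (L')^Q$ given by $x\mapsto\prod_{g\in Q}gx$ is a norm of finite fields followed by a power of Frobenius, so it is onto. Hence $(L')^Q\subseteq T(G/Q)$. As $L'$ varies, the transfers of these elements span $A^P$, and so $T(G/P)=A^P$. Finally, the transfer from $P$ to $H$ of an element $x\in A^H$ is $[H:P]x$, and $[H:P]$ is invertible.
\end{proof}

\begin{prop}
\label{pr:tambara}
Let $T$ be a finite Tambara field for a cyclic group $G$. With the above notation, write $|N|=p^an'$ where $p\nmid n'$. Then
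\[ K(T)\he K(\mk_N)\he \prod_{F}\ \prod_{j=0}^a K\bigl(F[x]/x^{\varphi(p^j)}\bigr), \]
where $F$ runs over the field factors of $k[C_{n'}]$.
\end{prop}

\begin{proof}
Maps between the free $T$-modules on $G$-sets $S$ and $S'$ are given by $T(S\times S')$. By Lemma~\ref{le:fixed} these are the equivariant $A$-valued matrices, composed by matrix multiplication. So the free $T$-modules may be identified with the modules $A[S]$ over the skew group ring $A\rtimes G$. Projecting to the factor $L$ is an equivalence from $A\rtimes G$-modules to $L\rtimes G'$-modules, and it sends $A[S]$ to $L[S]$.

Let $g$ generate $G'$ and put $r=[G':N]$, so that $g^r$ generates $N$. The extension $k[N]\subseteq L[N]$ of finite commutative rings is Galois with group $G'/N$. Its norm is onto on units: this is so modulo the radical, and on the successive quotients of the radical filtration the norm becomes the trace. Choose a unit $c\in L[N]$ with norm $g^r$. Then $(c^{-1}g)^r=1$, and so
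\[ L\rtimes G'\iso \bigl(L\rtimes (G'/N)\bigr)\tens_k k[N]\iso M_r(k[N]) \]
as $k[N]$-algebras. Under the resulting Morita equivalence, a module $M$ corresponds to a $k[N]$-module $M_0$ with $M\iso M_0^{\oplus r}$ over $k[N]$. Since $L[S]\iso k[S]^{\oplus r}$ over $k[N]$, the Krull--Schmidt theorem shows that $L[S]$ corresponds to $k[S]$. Every $N$-orbit occurs inside some $G$-set. So the finitely-generated projective $T$-modules form a category equivalent to $\cP(N;k)$, which gives the first equivalence.

For the second, use Proposition~\ref{pr:cyclic}. If $d=p^jd'$ with $p\nmid d'$, then $\Phi_d=(\Phi_{d'})^{\varphi(p^j)}$ over $k$ and $\Phi_{d'}$ is separable. Thus $k[t]/\Phi_d$ is the product of the rings $F[x]/x^{\varphi(p^j)}$, taken over the field factors $F$ of $k[t]/\Phi_{d'}$.
\end{proof}

\section{Change of groups}
\label{se:change}

The complex $X_d$ can be viewed as what is left of $F_d$ after cancelling everything that comes from a proper quotient of $C_d$. That description makes sense for any group. Here we use it to prove Proposition~\ref{pr:general}, and then work through two families of examples.\medskip

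Let $L_1,\ldots,L_s$ be the minimal nontrivial normal subgroups of $G$. For $I\subseteq\{1,\ldots,s\}$ let $L_I$ be the product of the $L_i$ with $i\in I$. If $M$ is a permutation module over $\Z$, the inclusions among the $M^{L_I}$ form a commutative cube. Let $\kappa M$ be its total complex, with $M^{L_I}$ in degree $|I|$. This is a complex of permutation modules, and it is functorial in $M$.

\begin{lemma}
\label{le:kappa}
\mbox{}\par
\begin{enumerate}[(a)]
\item If $N$ is a nontrivial normal subgroup then $(\kappa M)^N$ is contractible as a complex of $\Z[G]$-modules.
\item Restriction $\Hom(\kappa M,\kappa M')\ra \Hom(M,\kappa M')$ is a quasi-isomorphism. In particular, $H_0\End(\kappa M)$ is the quotient ring $\End(M)/\sum_i\Hom(M,M^{L_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $N$ contains some $L_i$, so every edge in direction $i$ of the cube $I\mapsto M^{NL_I}$ is an identity. This proves (a). If $P$ is a module on which $N$ acts trivially then $\Hom(P,\kappa M')=\Hom(P,(\kappa M')^N)$, which is therefore acyclic. The terms of $\kappa M$ in positive degrees are sums of such modules, for various $N$, and (b) follows.
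\end{proof}

Recall that the core of a subgroup is the largest normal subgroup of $G$ that it contains. Let $M_G$ be the sum of the modules $\Z[G/H]$, with $H$ running over the conjugacy classes of subgroups with trivial core. Define
\[ X_G=\kappa M_G \qquad\text{and}\qquad \Lambda_G=\End(X_G). \]
For $G=C_d$ we recover $X_d$, and so $\Lambda_{C_d}\he\Z[\zeta_d]$.

\begin{proof}[Proof of Proposition~\ref{pr:general}]
Regard each $X_{G/N}$ as a complex of $\Z[G]$-modules, which does not change its endomorphisms, and list these complexes in decreasing order of $|N|$.

If $H$ has core $N$ then $\Z[G/H]$ is a summand of the degree $0$ term of $X_{G/N}$. The other terms involve only orbits whose stabilizers have larger cores. So the complexes generate, by induction. If $N'$ comes before $N$ in the list then $N'N/N$ is a nontrivial normal subgroup of $G/N$. Hence
\[ \Hom(X_{G/N'},X_{G/N})=\Hom\bigl(X_{G/N'},(X_{G/N})^{N'}\bigr) \]
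is acyclic by Lemma~\ref{le:kappa}(a). Now apply Lemma~\ref{le:triangular}(b).
\end{proof}

\subsection{Abelian groups of rank two}
When $G$ is abelian we have $M_G=\Z[G]$, and Lemma~\ref{le:kappa}(b) says that $\Lambda_G$ has the same homology as $\kappa\Z[G]$. Write $\nu_L$ for the sum of the elements of a subgroup $L$.

\begin{prop}
\label{pr:rank2}
If $G=C_{p^a}\times C_{p^b}$ with $a,b\geq 1$, then
\[ \Lambda_G\he \F_p[x,y]\big/\bigl(x^{p^{a-1}},\,y^{p^{b-1}}\bigr)^{p-1}. \]
\end{prop}

\begin{proof}
Start with $V=C_p\times C_p$. The cube defining $\kappa\Z[V]$ contains the constant cube with value $\Z\nu_V$, whose total complex is acyclic. Any two of the $p+1$ subgroups $L$ of order $p$ generate $V$, so the quotient complex is
\[ \Bigl[\ \bigoplus_L \Z[V]^L/\Z\nu_V\longrightarrow \Z[V]/\Z\nu_V\ \Bigr]. \]
Every nontrivial character of $V$ is trivial on exactly one $L$, so the differential is a rational isomorphism. Its domain is torsion-free, so it is injective. Thus the homology is the ring $\Z[V]/(\nu_L: |L|=p)$, in degree $0$.

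We have $\sum_L\nu_L=p+\nu_V$, and $\nu_V$ is a multiple of each $\nu_L$. So $p=0$ in this ring. Let $J\subseteq\F_p[V]$ be the augmentation ideal. If $g$ generates $L$ then $\nu_L=(g-1)^{p-1}\in J^{p-1}$. The images of these elements in $J^{p-1}/J^p$ are the $(p-1)$st powers of the nonzero linear forms in two variables over $\F_p$. These span, by Vandermonde's determinant and the fact that the coefficients $\binom{p-1}{i}$ are prime to $p$. By Nakayama's lemma the $\nu_L$ generate $J^{p-1}$.

For general $G$, let $V$ be the subgroup of elements killed by $p$. Then $\kappa\Z[G]=\Z[G]\tens_{\Z[V]}\kappa\Z[V]$, so the homology is the ring $\F_p[G]/J^{p-1}\F_p[G]$, in degree $0$. If $x+1$ and $y+1$ are the standard generators of $G$, then $J\F_p[G]$ is generated by $x^{p^{a-1}}$ and $y^{p^{b-1}}$. Lemma~\ref{le:formal}(a) finishes the proof.
\end{proof}

\subsection{Dihedral groups}
For a nonabelian group $M_G$ usually has several summands, and $\Lambda_G$ may split further. Let $G$ be dihedral of order $2^{j+1}$ with $j\geq 2$, generated by a rotation $t$ and a reflection $s$. Put $\zeta=\zeta_{2^j}$, $\cO=\Z[\zeta]$, and $\cO^+=\Z[\zeta+\zeta^{-1}]$. Let $\fp=(1+\zeta)$, the prime of $\cO$ above $2$. It has index $2$ and is ramified over $\cO^+$.

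\begin{prop}
\label{pr:dihedral-top}
For this group, $K(\Lambda_G\tens R)\he K(\cO^+\tens R)\times K(\F_2\dtens R)^2$.
\end{prop}

\begin{proof}
The only minimal normal subgroup is the center $\langle z\rangle$. Up to conjugacy, the subgroups with trivial core are $1$, $\langle s\rangle$, and $\langle ts\rangle$. Write $M=M_G$ and $\bar M=M/M^{\langle z\rangle}$. Since $H^1(H;P)=0$ for every subgroup $H$ and permutation module $P$, the sequence
\[ 0\ra \Hom(M,M^{\langle z\rangle})\ra \Hom(M,M)\ra \Hom(M,\bar M)\ra 0 \]
is exact. The element $z$ acts as $-1$ on the torsion-free module $\bar M$, so the last term is $\End(\bar M)$. Therefore $\Lambda_G\he\End(\bar M)$, by Lemmas~\ref{le:kappa}(b) and \ref{le:formal}(a). It remains to find a triangular system made from the summands of $\bar M$.

Let $\Gamma=\Z[G]/(1+z)=\cO\oplus\cO s$. Then $\bar M=\Gamma\oplus I\oplus I'$, where $I=\Gamma/\Gamma(1-s)$ and $I'=\Gamma/\Gamma(1-ts)$. Mapping out of $I$ or $I'$ takes the fixed points of $s$ or $ts$, respectively. We can identify $I$ with $\cO$, on which $s$ acts by complex conjugation. The element $1+\zeta$ is fixed by $ts$, and it identifies $I'$ with $\fp$. We also have $I\iso\Gamma(1+s)$ and $I'\iso\Gamma(1+ts)$. Consider
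\[ Y_1=I',\qquad Y_2=[I'\ra I],\qquad Y_3=[I\oplus I'\ra \Gamma], \]
where the maps are the inclusions just described. These clearly generate, and $\End(Y_1)=\cO^+$.

A nonzero element of $\cO$ fixed by $ts$ is $1+\zeta$ times a real number. It has odd valuation at $\fp$, and so lies in $\fp$. Thus $\Hom(I',Y_2)$ is acyclic. It follows that $\End(Y_2)$ has the same homology as $\Hom(I,Y_2)$, namely $\cO^+/(\fp\cap\cO^+)=\F_2$ in degree $0$.

In terms of left $\cO$-bases, the differential of $Y_3$ has matrix $\left(\begin{smallmatrix}1&1\\ 1&\zeta\end{smallmatrix}\right)$. So it is injective, with image of index $2$. This image must be the kernel of the augmentation $\Gamma\ra\F_2$. The elements of $\Gamma$ fixed on the left by $s$ or by $ts$ form $(1+s)\Gamma$ or $(1+ts)\Gamma$, and both lie in that kernel. Thus $\Hom(I,Y_3)$ and $\Hom(I',Y_3)$ are acyclic. It follows that $\End(Y_3)$ has the same homology as $\Hom(\Gamma,Y_3)$, which is again $\F_2$ in degree $0$.

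So $Y_1,Y_2,Y_3$ is a triangular system, and Lemma~\ref{le:triangular}(b) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:dihedral}]
The quotients of $G$ are the trivial group, three copies of $C_2$, one copy of $C_2\times C_2$, and one dihedral group of order $2^{j+1}$ for each $2\leq j\leq m$. The first four have $\Lambda\he\Z$, and the next has $\Lambda\he\F_2$ by Proposition~\ref{pr:rank2}. Now combine Propositions~\ref{pr:general} and \ref{pr:dihedral-top}. For the last statement, note that $2$ is totally ramified in $\Z[\zeta_{2^j}+\zeta_{2^j}^{-1}]$, which has rank $2^{j-2}$.
\end{proof}

\section{Cyclic Sylow subgroups}
\label{se:sylow}

In this section we prove Proposition~\ref{pr:sylow}. Block theory reduces the problem to a group whose $p$-subgroups form a single chain, and there the two-term complexes take over again.\medskip

In characteristic $p$, summands of permutation modules are called $p$-permutation modules. We use the following theorem of Rouquier \cite{R}, combined with the structure of blocks with a normal defect group; both are treated in \cite{Li}. Let $B$ be a block of $\overline{\F}_p[G]$ with cyclic defect group $D$ and inertial quotient $E$. Then $E$ is cyclic of order $e$ dividing $p-1$, and it acts faithfully on $D$. Moreover, there is a bounded complex $Y$ of $p$-permutation $(B,\overline{\F}_p[D\rtimes E])$-bimodules such that the tensor products of $Y$ with its dual, in either order, are chain homotopy equivalent to the regular bimodules.

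Suppose that $G$ has cyclic Sylow $p$-subgroups, so that this applies to every block. The blocks, complexes, and homotopy equivalences are all defined over some finite field. We call a finite field \dfn{large for $G$} if it contains such a field of definition.

Let $k$ be large for $G$. The category $\cP(G;k)$ is the product of its pieces lying in the various blocks. Tensoring with a $p$-permutation bimodule preserves $p$-permutation modules, because $k[S]\tens_{k[H]}k[S']\iso k[S\times_H S']$. So $Y$ identifies the $K$-theory of the piece in $B$ with $K(\mk_{D\rtimes E})$. To compute the latter we need one more triangular system.

\begin{lemma}
\label{le:nakayama}
Let $E$ be cyclic of order $e$, acting on $k[x]$ by scaling $x$ through a faithful character $\omega\colon E\ra k^\times$. Then for $m\geq 1$,
\[ K\bigl((k[x]/x^{em})\rtimes E\bigr)\he K(k[y]/y^m)\times K(k[\eps])^{e-1}. \]
\end{lemma}

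\begin{proof}
We may assume that $e\geq 2$. The ring $B=k[x]\rtimes E$ is finite and free over the central subring $k[y]$, where $y=x^e$. For $i\in\Z/e$ let $P_i$ be the projective module $k[x]\tens_k\omega^i$. The sum of the $P_i$ is $B$. Multiplication by $x$ gives a complex
\[ S_i=[P_{i+1}\ra P_i] \]
resolving the one-dimensional module $\omega^i$. So $\Hom(P_j,S_i)$ is acyclic for $j\neq i$, and has homology $k$ for $j=i$. Consequently $\Hom(S_j,S_i)$ is acyclic unless $i=j$ or $i=j+1$. It follows that
\[ P_0,\ S_{e-1},\ S_{e-2},\ \ldots,\ S_1 \]
is a triangular system. Here $\End(P_0)=k[y]$, and each $\End(S_i)$ has homology $k$, in degree $0$.

Apply Lemma~\ref{le:triangular}(b) with $Z=k[y]$ and $R=k[y]/y^m$. The homology of $\End(S_i)\tens_Z R$ is $\Tor_*^{k[y]}(k,k[y]/y^m)$, which is $k$ in degrees $0$ and $1$. So this dg ring is $k[\eps]$, by Lemma~\ref{le:formal}(b).
\end{proof}

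\begin{proof}[Proof of Proposition~\ref{pr:sylow}]
By the above discussion we may assume that $G=D\rtimes E$, with $|D|=p^a$. For $0\leq j\leq a$ let $D_j$ be the subgroup of index $p^j$ in $D$, and put $M_j=k[G/D_j]$. If $H$ has Sylow $p$-subgroup $D_j$ then $k[G/H]$ is a summand of $M_j$, so the $M_j$ generate. Set
\[ Y_0=M_0, \qquad Y_j=[M_j^{D_{j-1}}\ra M_j] \quad (1\leq j\leq a), \]
and note that $M_j^{D_{j-1}}\iso M_{j-1}$. For $i<j$ the complex $\Hom(M_i,Y_j)=Y_j^{D_i}$ is acyclic, so $Y_0,\ldots,Y_a$ is a triangular system.

We have $\End(Y_0)\iso k[E]\iso k^e$. For $j\geq 1$, the argument of Lemma~\ref{le:kappa}(b) shows that $\End(Y_j)$ is quasi-isomorphic to the quotient of $k[G/D_j]$ by the sum $\nu$ of the elements of $D_{j-1}/D_j$. Since $p\nmid e$, we can choose a generator $x$ for the radical of $k[D/D_j]$ that is an eigenvector for $E$. The character of $E$ on $x$ is the one on $D/D_1$, which is faithful. Now $k[D/D_j]=k[x]/x^{p^j}$, and the ideal generated by $\nu$ has dimension $p^{j-1}$, so it is generated by $x^{\varphi(p^j)}$. Hence
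\[ \End(Y_j)\he \bigl(k[x]/x^{\varphi(p^j)}\bigr)\rtimes E, \]
and Lemma~\ref{le:nakayama} completes the calculation.
\end{proof}

\section{Torsion for an arbitrary group}

It remains to say something when the Sylow $p$-subgroups are not cyclic. We can no longer take the whole category apart, but the complex $X_{C_p\times C_p}$ can be carried into $G$ and then detected.

\begin{prop}
\label{pr:retract}
Let $G$ be a finite group and let $k$ be a field of characteristic $p$. Let $r$ be the number of conjugacy classes of $p$-subgroups $N$ such that $N_G(N)/N$ contains $C_p\times C_p$. Then $K(k[\eps])^r$ is a retract of $K(\mk_G)$. In particular, if $k$ is finite then $\W_i(k)^r$ is a direct summand of $K_{2i}(\mk_G)$.
\end{prop}

\begin{proof}
For each such $N$, choose $Q\leq N_G(N)$ with $Q/N\iso C_p\times C_p$. Let $Y_N$ be obtained from $X_{Q/N}$ by inflating to $Q$ and inducing to $G$. It has $\Z[G/N]$ in degree $0$, and its other terms are sums of modules $\Z[G/H]$ with $N<H\leq Q$. There is a map of dg rings $\Lambda_{Q/N}\ra\End(Y_N)$, and by Proposition~\ref{pr:rank2} the domain is quasi-isomorphic to an $\F_p$-algebra. So in the homotopy category of dg categories over $\Z$ we obtain a functor
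\[ \alpha_N\colon \Perf(\F_p)\ra \Perf(B_G) \]
sending $\F_p$ to $Y_N$.

To go in the other direction, recall the Brauer quotient $M(N)$ of a permutation module $M$. It is the quotient of $M^N$ by $pM^N$ and the transfers from proper subgroups of $N$. It is a module over $W=N_G(N)/N$, and for $M=\Z[S]$ it is $\F_p[S^N]$. Let $\sigma_N(M)$ be the image of $\nu_W$ acting on $M(N)$. This is an additive functor to $\F_p$-vector spaces, so it extends to a dg functor $\sigma_N\colon\Perf(B_G)\ra\Perf(\F_p)$.

Let $H$ be a $p$-subgroup. The stabilizers of $W$ on $(G/H)^N$ are $p$-groups, so the dimension of $\sigma_N(\Z[G/H])$ is the number of free $W$-orbits in this set. A proper subgroup of a $p$-group is proper in its normalizer, so a point is free exactly when its stabilizer in $G$ is $N$. Thus the dimension is $1$ if $H$ is conjugate to $N$, and $0$ otherwise.

It follows that $\sigma_N(Y_N)$ is $\F_p$ in degree $0$, and therefore $\sigma_N\alpha_N$ is an equivalence. It also follows that $\sigma_{N'}\alpha_N=0$ when $|N'|\leq|N|$ and $N'$ is not conjugate to $N$. Now apply $(-)\dtens k$ and take $K$-theory. We get maps
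\[ K(k[\eps])^r\longrightarrow K(\mk_G)\longrightarrow K(k[\eps])^r \]
whose composite is a triangular matrix with equivalences on the diagonal, and hence is an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:criterion}]
If $P$ is not cyclic then it has $C_p\times C_p$ as a quotient. So $r\geq 1$ in Proposition~\ref{pr:retract}, and every $K_{2i}(\mk_G)$ with $i\geq 1$ contains a nonzero $p$-group.

Suppose that $P$ is cyclic. By Proposition~\ref{pr:sylow}, the group $K_{2i}(\mk_G)$ is the sum over the blocks of $\W_i(k)^{a(e-1)}$. If $G$ is $p$-nilpotent then $N_G(D)/C_G(D)$ is a $p$-group for every $p$-subgroup $D$, so every block has $e=1$. If $G$ is not $p$-nilpotent then $N_G(P)\neq C_G(P)$ by Burnside's transfer theorem, so the principal block has $a\geq 1$ and $e>1$. This proves (a).

For (b) it remains to consider the case where $P$ is cyclic and every block has $e=1$. The $p$-torsion is then the sum of the groups $U_i(\varphi(p^j))$, over all blocks and all $1\leq j\leq a$. Such a group vanishes only when $p^j=2$. The largest defect group is $P$, so there is no $p$-torsion exactly when $|P|\leq 2$.
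\end{proof}

\end{document}
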